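\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\oc}{{!}}
\newcommand{\tensor}{\otimes}
\newcommand{\seq}{\oslash}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\CCom}{\mathrm{CCom}}
\newcommand{\assoc}{\mathtt{assoc}}
\newcommand{\passoc}{\mathtt{passoc}}
\newcommand{\lunit}{\mathtt{lunit}}
\newcommand{\runit}{\mathtt{runit}}
\newcommand{\sym}{\mathtt{sym}}
\newcommand{\run}{\mathtt{r}}
\newcommand{\wk}{\mathtt{wk}}
\newcommand{\der}{\mathtt{der}}
\newcommand{\coh}{\mathtt{coh}}
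\newcommand{\ana}[1]{[\![#1]\!]}
\newcommand{\ul}[1]{\underline{#1}}

\title{Sequoidal Categories and Multilinear Morphisms:\\
A Short Proof that the Final Coalgebra is the Cofree Commutative Comonoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a sequoidal category, the final coalgebra $\oc A$ of the functor $A\seq-$
is a candidate for the exponential of linear logic. Gowers and Laird proved
that if the category is distributive and decomposable, and the canonical
morphisms $\oc A\tensor\oc B\to\oc(A\times B)$ are invertible, then $\oc A$ is
the cofree commutative comonoid on $A$ and $\oc$ is a strong symmetric
monoidal functor.

We give a short proof of both statements under the same hypotheses. A tensor
product of coalgebras carries one coalgebra structure for each factor, and we
call a morphism \emph{multilinear} if it respects all of them. The hypothesis
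makes multilinear morphisms into tensor powers of $\oc A$ unique. Both sides
of each comonoid equation that we need are multilinear, so the equations hold.
The functor laws and the monoidal coherence diagrams, with which the original
proof begins, then follow from the universal property.
\end{abstract}

\section{Introduction}

The exponential $\oc A$ in game models of imperative languages has two
universal properties. It is the final coalgebra for $A\seq-$, where $\seq$ is
Laird's sequoid \cite{Laird}, and this lets us define stateful objects by
corecursion. It is also the cofree commutative comonoid on $A$, as in Lafont's
models of linear logic \cite{Lafont}, and this lets us share those objects.
Gowers and Laird \cite{GL} proved that the first property implies the second
under a \emph{strong monoidal hypothesis}. This paper gives a simpler proof of
their theorem.

\subsection{Sharing a stateful object between clients}

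We begin with the informal idea. A morphism $S\to A\seq S$ is a server: it
answers a request of type $A$ and leaves a new state for later requests.
Suppose that two clients are to share it. Their joint interface
$\oc A\tensor\oc A$ can be unfolded on the left or on the right, according to
which client calls first, so it is a coalgebra in two ways. To share the server
is to give a morphism $S\to\oc A\tensor\oc A$ that is a homomorphism for both
structures: whoever asks receives the next answer. With three clients there are
three such conditions. If the conditions determine the morphism, then neither
the order nor the bracketing of the clients can matter. These are the
commutative and associative laws.

The same pattern is familiar from the shuffle of two words, which splits into
two halves according to which word supplies the first letter \cite{Loday}. The
formal notion that we use is the coalgebraic analogue of Kock's bilinear maps
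between algebras for a strong monad \cite{Kock}.

\subsection{The comonoid laws from finality}

Section~\ref{sec:seq} recalls the definitions. In Section~\ref{sec:main} we
prove that multilinear morphisms are unique and read off the comonoid laws. We
then prove cofreeness, and finally strong monoidality. The appendix checks,
from the axioms, that the structural morphisms of the tensor are
homomorphisms.

The proof in \cite{GL} runs in the opposite order. It shows that $\oc$
respects composition, establishes the coherence diagrams of a symmetric
monoidal functor using auxiliary coalgebras on triple tensor products, obtains
the comonoid as the image of a diagonal, and then verifies the universal
property by a further diagram chase. Here the first three steps are not needed,
and most of the last becomes another instance of uniqueness.

The theorems and the morphisms they concern are not new. Cofreeness is already
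Proposition~5.5 of Churchill, Laird and McCusker \cite{CLM}, who phrase the
hypothesis as finality of $\oc A\tensor\oc B$; we use it in that
form.\footnote{Our comparison of proofs is with \cite{GL}, the fullest
treatment known to us. From \cite{CLM} we have consulted the hypothesis and the
statement, but not the accompanying argument.} The definition of $f^\dagger$,
the identity \eqref{eq:alpha}, and the use of that identity to prove
$f^\dagger$ unique all appear in \cite{GL}, and are proved afresh below. The
passage from cofreeness to strong monoidality is standard \cite{Fox,Mellies}.
Our contribution is to organize the argument around multilinearity. Other
criteria for cofreeness use limits of symmetric tensor powers \cite{MTT} or
jointly monic finitary approximants \cite{GTW}; we assume neither.

\section{Sequoidal categories}\label{sec:seq}

\subsection{The sequoid and its axioms}

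In games, $A\tensor X$ consists of interleaved plays of $A$ and $X$, and
$A\seq X$ keeps those that open in $A$. We need only the following abstraction.
Composition is written in diagrammatic order, so $f;g$ means $f$ followed by
$g$. The structural isomorphisms of a symmetric monoidal category are
$\assoc\colon(X\tensor Y)\tensor Z\to X\tensor(Y\tensor Z)$,
$\lunit\colon I\tensor X\to X$, $\runit\colon X\tensor I\to X$ and $\sym$.

\begin{definition}
A \emph{sequoidal category}\footnote{In the terminology of \cite{GL} it is
\emph{inclusive}. This is the setting of the theorems there, which identify the
objects of $\C$ and $\C_s$ and use that isomorphisms are strict.} is a
symmetric monoidal category $\C$ with the following structure.
\begin{itemize}
\item A subcategory $\C_s$ of \emph{strict} morphisms, containing all objects
and isomorphisms.
\item A right action $\seq\colon\C_s\times\C\to\C_s$. Thus there are natural
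isomorphisms $\passoc_{A,X,Y}\colon(A\seq X)\seq Y\to A\seq(X\tensor Y)$ and
$\run_A\colon A\seq I\to A$ with
\begin{align}
(\passoc_{A,X,Y}\seq\id_Z);\passoc;(\id_A\seq\assoc)
  &=\passoc_{A\seq X,Y,Z};\passoc_{A,X,Y\tensor Z},\label{ax:pent}\\
\passoc_{A,X,I};(\id_A\seq\runit)&=\run_{A\seq X},\label{ax:right}\\
\passoc_{A,I,Y};(\id_A\seq\lunit)&=\run_A\seq\id_Y.\label{ax:left}
\end{align}
\item Morphisms $\wk_{A,X}\colon A\tensor X\to A\seq X$, natural in
$A\in\C_s$ and $X\in\C$, with
\begin{align}
\wk_{A,I};\run_A&=\runit,\label{ax:wkunit}\\
(\wk_{A,X}\tensor\id_Y);\wk_{A\seq X,Y};\passoc
  &=\assoc;\wk_{A,X\tensor Y}.\label{ax:wkassoc}
\end{align}
\end{itemize}
\end{definition}

\begin{definition}
Suppose that $\C$ has finite products, with strict projections. It is
\emph{decomposable} if $I$ is terminal and each
$\langle\wk,\,\sym;\wk\rangle\colon A\tensor B\to(A\seq B)\times(B\seq A)$ is
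invertible. It is \emph{distributive} if $1\seq X$ is terminal and the
morphisms $\pr_i\seq\id_X$ exhibit $(A\times B)\seq X$ as a product of
$A\seq X$ and $B\seq X$.
\end{definition}

From now on $\C$ is distributive and decomposable, and $*$ denotes any morphism
into $I$. The counit of a comonoid is necessarily $*$, and every morphism
preserves it.

\subsection{The sequoidal exponential}

An \emph{$A$-coalgebra} is an object $S$ with a morphism $s\colon S\to A\seq S$.
A \emph{homomorphism} $h\colon(S,s)\to(T,t)$ is a morphism of $\C$ with
$h;t=s;(\id\seq h)$. We assume that for every $A$ there is a final
$A$-coalgebra $(\oc A,\alpha_A)$, and write $\ana{s}\colon S\to\oc A$ for the
unique homomorphism. By Lambek's lemma \cite{Lambek}, $\alpha_A$ is invertible,
and hence strict.

By distributivity, an $(A\times B)$-coalgebra structure $s$ on $S$ is the same
thing as an $A$-coalgebra structure $s_1$ together with a $B$-coalgebra
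structure $s_2$, where $s_i=s;(\pr_i\seq\id)$. We write $s=(s_1,s_2)$ and call
the $s_i$ its \emph{components}. A morphism is a homomorphism of
$(A\times B)$-coalgebras exactly when it is a homomorphism for both components.

\begin{definition}
Give $\oc A\tensor\oc B$ the $(A\times B)$-coalgebra structure
$\kappa=(\kappa_1,\kappa_2)$, where
\[
\kappa_1=\wk;(\alpha_A\seq\id);\passoc,\qquad
\kappa_2=\sym;\wk;(\alpha_B\seq\id);\passoc;(\id\seq\sym),
\]
and let $\coh_{A,B}=\ana{\kappa}\colon\oc A\tensor\oc B\to\oc(A\times B)$. The
\emph{strong monoidal hypothesis} is that every $\coh_{A,B}$ is invertible.
\end{definition}

Under this hypothesis we define, as in \cite{GL}, for $f\colon A\to B$ in $\C$,
\begin{align*}
\mu_A&=\ana{(\alpha_A,\alpha_A)};\coh_{A,A}^{-1}
  &&\colon\oc A\to\oc A\tensor\oc A,\\
\der_A&=\alpha_A;(\id\seq *);\run_A&&\colon\oc A\to A,\\
\oc f&=\ana{\mu_A;((\der_A;f)\tensor\id);\wk}&&\colon\oc A\to\oc B.
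\end{align*}

\section{Constructing the cofree commutative comonoid}\label{sec:main}

We shall prove the two theorems of \cite[\S3.3]{GL}. Throughout, $\C$ is a
distributive, decomposable sequoidal category that has all the final coalgebras
$\oc A$ and satisfies the strong monoidal hypothesis.

\begin{theorem}\label{thm:cofree}
$(\oc A,\mu_A,*)$ is the cofree commutative comonoid on $A$. That is, it is a
commutative comonoid, and for each commutative comonoid $(B,\delta,*)$ and each
$f\colon B\to A$ there is exactly one comonoid morphism
$f^\dagger\colon B\to\oc A$ with $f^\dagger;\der_A=f$.
\end{theorem}

\begin{theorem}\label{thm:monoidal}
$\oc$ is a strong symmetric monoidal functor
$(\C,\times,1)\to(\C,\tensor,I)$. Its structure maps are $\coh$ and the unique
morphism $I\to\oc1$.
\end{theorem}

\subsection{Multilinear morphisms}

Put
\[
\theta_{X,Y}=\wk_{A\seq X,Y};\passoc_{A,X,Y}\colon
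(A\seq X)\tensor Y\to A\seq(X\tensor Y).
\]
This is natural in $X,Y\in\C$ and in $A\in\C_s$, since $\seq$ takes values in
$\C_s$. For an $A$-coalgebra $(X,x)$ and any object $Y$, we obtain two
$A$-coalgebras:
\[
\ul X\tensor Y\ \text{ with structure }(x\tensor\id);\theta,\qquad
Y\tensor\ul X\ \text{ with structure }
\sym;(x\tensor\id);\theta;(\id\seq\sym).
\]
The underline marks the factor that supplies the structure. The notation nests:
$(X\tensor\ul Y)\tensor Z$ is the result of applying the first construction to
the coalgebra $X\tensor\ul Y$.

\begin{lemma}\label{lem:structural}\leavevmode
\begin{enumerate}
\item[(i)] If $h\colon X\to X'$ is a homomorphism and $g\colon Y\to Y'$ is any
morphism, then $h\tensor g\colon\ul X\tensor Y\to\ul{X'}\tensor Y'$ and
$g\tensor h\colon Y\tensor\ul X\to Y'\tensor\ul{X'}$ are homomorphisms.
\item[(ii)] $\runit\colon\ul X\tensor I\to X$ is a homomorphism. So are $\sym$
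and $\assoc^{\pm1}$, when the same factor is underlined in the source and the
target.
\item[(iii)] If $x=(x_1,x_2)$, then the components of $\ul X\tensor Y$ and of
$Y\tensor\ul X$ are the structures supplied by $x_1$ and $x_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{definition}
A morphism from an $A$-coalgebra to a bracketed tensor product of
$A$-coalgebras is \emph{multilinear} if it is a homomorphism for every choice
of underlined factor.
\end{definition}

For the rest of this subsection and the next, we fix $A$ and write $L$,
$\alpha$, $\mu$, $\der$ for $\oc A$, $\alpha_A$, $\mu_A$, $\der_A$.

\begin{proposition}\label{prop:unique}
Every $A$-coalgebra has exactly one multilinear morphism to each of $L$,
$L\tensor L$ and $(L\tensor L)\tensor L$. The one from $L$ to $L\tensor L$ is
$\mu$.
\end{proposition}
\begin{proof}
By naturality of $\wk$, the components $\kappa_1$ and $\kappa_2$ are the
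structures of $\ul{\oc A}\tensor\oc B$ and $\oc A\tensor\ul{\oc B}$.
Invertibility of $\coh_{A,B}$ says that the coalgebra $\kappa$ is final. By
Lemma~\ref{lem:structural}(i) we may replace $\oc A$ and $\oc B$ by isomorphic
coalgebras, so the hypothesis reads as follows.
\begin{quote}
If $X$ is a final $A$-coalgebra and $Y$ is a final $B$-coalgebra, then
$X\tensor Y$, with components $\ul X\tensor Y$ and $X\tensor\ul Y$, is a final
$(A\times B)$-coalgebra.
\end{quote}
Applying this once, $L\tensor L$ is a final $(A\times A)$-coalgebra. Applying
it again, $(L\tensor L)\tensor L$ is a final $((A\times A)\times A)$-coalgebra,
and by Lemma~\ref{lem:structural}(iii) its three components are the three
choices of underlined factor. The multilinear morphisms from $(S,s)$ to our
three objects are therefore the homomorphisms from $s$, $(s,s)$ and $((s,s),s)$
to final coalgebras. Lastly, $\mu$ was defined as a homomorphism from
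$(\alpha,\alpha)$ to $\kappa$.
\end{proof}

\begin{corollary}\label{cor:comonoid}
$(L,\mu,*)$ is a commutative comonoid.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:structural}(i) and (ii), both sides of each of the equations
\[
\mu;(\id\tensor *);\runit=\id,\qquad
\mu;\sym=\mu,\qquad
\mu;(\mu\tensor\id)=\mu;(\id\tensor\mu);\assoc^{-1}
\]
are multilinear. For example, $\mu;(\mu\tensor\id)$ is a homomorphism for the
first two factors when we pass through $\ul L\tensor L$, and for the third when
we pass through $L\tensor\ul L$. So the equations hold by
Proposition~\ref{prop:unique}. The other counit law follows from the first two
equations.
\end{proof}

\subsection{The universal property}

The \emph{head} of an $A$-coalgebra $(S,s)$ is
$\hd(s)=s;(\id\seq *);\run\colon S\to A$. Thus $\der=\hd(\alpha)$, and a
homomorphism $h\colon(S,s)\to(T,t)$ satisfies $h;\hd(t)=\hd(s)$ because $I$ is
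terminal. In the other direction, a commutative comonoid $(B,\delta,*)$ and a
morphism $f\colon B\to A$ give a coalgebra
\[
\widehat f=\delta;(f\tensor\id);\wk\colon B\to A\seq B.
\]

\begin{lemma}\label{lem:head}
The map $f\mapsto\widehat f$ is a bijection, with inverse $\hd$, from
$\C(B,A)$ to the set of $A$-coalgebra structures on $B$ for which $\delta$ is
multilinear.
\end{lemma}
\begin{proof}
By \eqref{ax:wkunit} and the counit law,
$\hd(\widehat f\,)=\delta;(f\tensor *);\runit=f$. By \eqref{ax:wkassoc} and
coassociativity,
\[
\delta;(\widehat f\tensor\id);\theta
=\delta;(\delta\tensor\id);\assoc;(f\tensor\id);\wk
=\delta;(f\tensor\delta);\wk
=\widehat f;(\id\seq\delta).
\]
So $\delta$ is a homomorphism to $\ul B\tensor B$. It is also one to
$B\tensor\ul B$, since $\delta=\delta;\sym$.

Conversely, suppose that $\delta$ is multilinear for $s$, so that
$s;(\id\seq\delta)=\delta;(s\tensor\id);\theta$. Follow both sides by
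$\id\seq((*\tensor\id);\lunit)$. The counit law and naturality of $\theta$ give
\[
s=\delta;\bigl((s;(\id\seq *))\tensor\id\bigr);\theta_{I,B};(\id\seq\lunit).
\]
By \eqref{ax:left}, we have
$\theta_{I,B};(\id\seq\lunit)=\wk;(\run\seq\id)=(\run\tensor\id);\wk$. Hence
$s=\widehat{\hd(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofree}]
The comonoid laws are Corollary~\ref{cor:comonoid}. Given $f\colon B\to A$, put
$f^\dagger=\ana{\widehat f\,}$. Then $f^\dagger;\der=\hd(\widehat f\,)=f$. By
Lemmas~\ref{lem:head} and~\ref{lem:structural}(i), both $f^\dagger;\mu$ and
$\delta;(f^\dagger\tensor f^\dagger)$ are multilinear morphisms from
$(B,\widehat f\,)$ to $L\tensor L$. They are therefore equal, and $f^\dagger$
is a comonoid morphism.

For uniqueness, Lemma~\ref{lem:head} applied to the comonoid $L$ gives
\begin{equation}\label{eq:alpha}
\alpha=\widehat{\der}=\mu;(\der\tensor\id);\wk.
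\end{equation}
So a comonoid morphism $g\colon B\to L$ with $g;\der=f$ satisfies
$g;\alpha=\delta;(f\tensor g);\wk=\widehat f;(\id\seq g)$. By finality,
$g=f^\dagger$.
\end{proof}

\subsection{The exponential as a strong monoidal functor}

We use two standard facts. First, the category $\CCom(\C)$ of commutative
comonoids in a symmetric monoidal category has finite products, given by
$\tensor$ and $I$. The pairing of $h$ and $k$ out of $(B,\delta)$ is
$\delta;(h\tensor k)$, and the forgetful functor $U$ is strict symmetric
monoidal from this Cartesian structure to $(\C,\tensor,I)$ \cite{Fox,Mellies}.
Second, a right adjoint $R$ between categories with finite products preserves
them. It is then strong symmetric monoidal for the Cartesian structures, with
structure maps inverse to $\langle R\,\pr_1,R\,\pr_2\rangle$ and $R1\to1$
\cite{MacLane,Mellies}.

\begin{proof}[Proof of Theorem~\ref{thm:monoidal}]
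By Theorem~\ref{thm:cofree}, $U$ has a right adjoint $R$ with
$RA=(\oc A,\mu_A,*)$ and $Rf=(\der_A;f)^\dagger$. This morphism is $\oc f$, by
definition. So $\oc=UR$ is a strong symmetric monoidal functor, with structure
maps inverse to $*\colon\oc1\to I$ and
\[
c=\mu_{A\times B};(\oc\pr_1\tensor\oc\pr_2)\colon
\oc(A\times B)\to\oc A\tensor\oc B.
\]
It remains to show that $c^{-1}=\coh_{A,B}$. Write
$\alpha_{A\times B}=(a_1,a_2)$. Since $\pr_i$ is strict, naturality of $\wk$
and \eqref{eq:alpha} give
\[
\widehat{\der;\pr_i}=\widehat{\der};(\pr_i\seq\id)=a_i,
\qquad\text{so}\qquad \oc\pr_i=\ana{a_i}.
\]
By Lemma~\ref{lem:structural}(iii), $\mu_{A\times B}$ is multilinear for each
$a_i$. By Lemma~\ref{lem:structural}(i), $c$ is then a homomorphism from $a_1$
to $\ul{\oc A}\tensor\oc B$ and from $a_2$ to $\oc A\tensor\ul{\oc B}$, that
is, from $\alpha_{A\times B}$ to $\kappa$. Thus $c;\coh_{A,B}$ is an
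endomorphism of a final coalgebra, and so it is the identity.
\end{proof}

\begin{remark}
Decomposability was used only through the fact that $I$ is terminal. Moreover,
Theorem~\ref{thm:cofree} for a given $A$ used only two instances of the strong
monoidal hypothesis, namely $\coh_{A,A}$ and $\coh_{A\times A,A}$.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:structural}}\label{app}

The structure of $Y\tensor\ul X$ is that of $\ul X\tensor Y$ transported along
$\sym$. So $\sym$ is a homomorphism in both directions, and it suffices to
prove (i) and (iii) for $\ul X\tensor Y$. Both follow from naturality of
$\theta$:
\begin{align*}
(h\tensor g);(x'\tensor\id);\theta
 &=(x\tensor\id);((\id\seq h)\tensor g);\theta
  =(x\tensor\id);\theta;(\id\seq(h\tensor g)),\\
(x\tensor\id);\theta;(\pr_i\seq\id)
 &=(x\tensor\id);((\pr_i\seq\id)\tensor\id);\theta
  =(x_i\tensor\id);\theta.
\end{align*}

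For (ii), equations \eqref{ax:right} and \eqref{ax:wkunit} give
$\theta_{X,I};(\id\seq\runit)=\wk;\run=\runit$. Naturality of $\wk$, followed
by \eqref{ax:pent} and \eqref{ax:wkassoc}, gives
\begin{align*}
(\theta_{X,Y}\tensor\id);\theta_{X\tensor Y,Z};(\id\seq\assoc)
 &=(\wk\tensor\id);\wk;(\passoc\seq\id);\passoc;(\id\seq\assoc)\\
 &=(\wk\tensor\id);\wk;\passoc;\passoc\\
 &=\assoc;\theta_{X,Y\tensor Z}.
\end{align*}
Precomposing these identities with $x\tensor\id$ and
$(x\tensor\id)\tensor\id$ respectively shows that
$\runit\colon\ul X\tensor I\to X$ and
$\assoc\colon(\ul X\tensor Y)\tensor Z\to\ul X\tensor(Y\tensor Z)$ are
homomorphisms. The inverse of an invertible homomorphism is a homomorphism.

If another factor is underlined, we move it to the front and back again:
\begin{gather*}
(X\tensor\ul Y)\tensor Z\to(\ul Y\tensor X)\tensor Z\to
\ul Y\tensor(X\tensor Z)\to\ul Y\tensor(Z\tensor X)\to
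(\ul Y\tensor Z)\tensor X\to X\tensor(\ul Y\tensor Z),\\
(X\tensor Y)\tensor\ul Z\to\ul Z\tensor(X\tensor Y)\to
\ul Z\tensor(Y\tensor X)\to(\ul Z\tensor Y)\tensor X\to
(Y\tensor\ul Z)\tensor X\to X\tensor(Y\tensor\ul Z).
\end{gather*}
Each arrow is a symmetry, a symmetry tensored with an identity, or
$\assoc^{\pm1}$ with its first factor underlined, and so is a homomorphism. By
Mac~Lane's coherence theorem \cite[Ch.~XI]{MacLane}, structural isomorphisms
that induce the same permutation of the factors are equal, so each composite is
$\assoc$. \qed

\end{document}
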